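\documentclass{amsart}
\usepackage{amssymb,amsfonts,url}

\def \K {\mathcal{K}}
\def \Z {\mathcal{Z}}
\def \O {\mathcal{O}}
\def \Q {\mathbb{Q}}
\def \ZZ {\mathbb{Z}}
\def \n {\mathfrak{n}}
\def \jac {{\rm Jac}}
\def \ord {{\rm ord}\,}
\def \mni {\medskip\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Triangulability in dimension four and higher]
{Triangulability of locally nilpotent derivations is undecidable from dimension four on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\geq 4$, and over every field of characteristic zero, no algorithm recognizes the triangulable locally nilpotent derivations in dimension $n$. This already holds for irreducible derivations of rank two and bounded degree with rational coefficients. Thus three is the largest dimension in which the problem can be solved.
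\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\K$ be a field of characteristic zero and write $\K^{[n]}$ for a polynomial ring in $n$ variables over $\K$. A $\K$-derivation $D$ of $\K^{[n]}$ is {\it triangulable} if there is a coordinate system $u_1,\ldots,u_n$ such that
$$D(u_i)\in\K[u_1,\ldots,u_{i-1}],\qquad i=1,\ldots,n.$$
Such a derivation is locally nilpotent, and the $G_a$-action it generates is conjugate to a group of triangular automorphisms.

\medskip In dimension two all locally nilpotent derivations are triangulable \cite{rentschler}. This fails in dimension three by an example of Bass \cite{bass}, and in all higher dimensions by work of Popov \cite{popov87}. One therefore wants a procedure which tells the two kinds of derivations apart. In dimension three, criteria were found in \cite{freudenburg95,daigle96,df98}, and Barkatou, El Houari and El Kahoui \cite[Theorem 5.2]{bee} obtained an algorithm. Its essential case is that of irreducible derivations of rank two. Later work includes another characterization in dimension three \cite{dg}, a criterion over coefficient rings \cite{kl}, and the birational form of the problem \cite{popov17}. To our knowledge, it was not known for any $n\geq4$ whether there is an algorithm in dimension $n$.

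\medskip Here we settle this question for all $n$. Given $n\geq 4$ and a recursively enumerable set $W\subseteq\ZZ$, we construct a family $\Delta_\alpha$, $\alpha\in\K$, of irreducible locally nilpotent derivations of $\K^{[n]}$ of rank two, polynomial in $\alpha$ and defined over $\Q$, such that
$$\Delta_\alpha\text{ is triangulable}\iff\alpha\in W.$$
This is Theorem \ref{main}. It shows that the algorithm of \cite{bee} has no counterpart in any higher dimension, even under the same hypotheses on the derivation and even when $\K$ is algebraically closed. In particular, triangulability over $\Q$ is decidable if and only if $n\leq3$.

\medskip We describe our derivations by the way two slices are glued together. This point of view comes from the work of Kaliman and Zaidenberg \cite{kz} and of Blanc and Poloni \cite{bp} on V\'en\'ereau polynomials. Integers enter through polynomial Pell equations, as in Denef \cite{denef}.

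\medskip Section \ref{sec:basics} collects the results that we quote. In section \ref{sec:models} we build derivations with prescribed gluing data, and in section \ref{sec:criterion} we determine exactly which of them are triangulable. Section \ref{sec:encoding} translates Diophantine equations into this criterion, and section \ref{sec:examples} gives examples.

\section{Notation and basic facts}\label{sec:basics}

All rings are commutative and contain $\Q$. For a prime element $t$ of a domain $B$, we write $B_t=B[1/t]$, and $B_{(t)}$ is the localization at $tB$. A bar denotes reduction modulo $t$.

\subsection{Coordinates}
The first result is \cite[Theorem 4.1]{ahe}.

\begin{theorem}\label{ahe}
Let $R\subseteq C\subseteq R^{[n]}$, where $R$ and $C$ are UFDs and $C$ has transcendence degree one over $R$. Then $C=R^{[1]}$.
\end{theorem}

An endomorphism of a polynomial algebra which is the identity modulo a nilpotent ideal of coefficients is an automorphism. Such automorphisms will be lifted by the following theorem of van den Essen, Maubach and V\'en\'ereau \cite{emv}.

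\begin{theorem}\label{emv}
Let $C$ be a $\Q$-algebra and $M\geq1$. Every $C[t]/(t^M)$-automorphism of $(C[t]/(t^M))[X,Y]$ with Jacobian determinant $1$ lifts to a $C[t]$-automorphism of $C[t][X,Y]$ with Jacobian determinant $1$.
\end{theorem}

\subsection{Locally nilpotent derivations}
We refer to \cite{book} for the following facts. Let $D$ be a locally nilpotent derivation of a domain $B$. Its kernel is factorially closed, and $f\mid D(f)$ implies $D(f)=0$. If $D$ has a {\it slice}, that is, an element $s$ with $D(s)=1$, then $B=(\ker D)[s]$. By Rentschler's Theorem, the kernel of a nonzero locally nilpotent derivation of $\K^{[2]}$ is generated by a coordinate.

A derivation of $\K^{[n]}$ is {\it irreducible} if its values have no nonconstant common factor. Its {\it rank} is the least number of members of a coordinate system that it does not kill. An irreducible derivation of rank one is a partial derivative in some coordinate system.

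\subsection{Diophantine equations}
We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{matiyasevich}, and a weak form of the inequality of Brownawell and Masser \cite{bm}.

\begin{theorem}\label{dprm}
Every recursively enumerable subset of $\ZZ$ is the set of first coordinates of the integer zeros of a polynomial with integer coefficients.
\end{theorem}

\begin{theorem}\label{bm}
Let $f_1,\ldots,f_k\in\K^{[1]}$ be nonzero polynomials with no common factor. Assume that $f_1+\cdots+f_k=0$ and that no proper nonempty subsum vanishes. If $f_1\cdots f_k$ has $\rho$ distinct roots in an algebraic closure of $\K$, then $\deg f_i\leq \frac12k^2(\rho+1)$ for all $i$.
\end{theorem}

\subsection{Polar parts}
Fix $n\geq4$ and integers $M,N\geq2$. We put
$$\Z=\K[z_1,\ldots,z_{n-4}],\qquad \zeta=z_1\cdots z_{n-4},\qquad h=1-t\zeta,\qquad\varepsilon=1-(t\zeta)^M .$$
Thus $\Z=\K$ and $\zeta=1$ if $n=4$. We have $\varepsilon\equiv1 \bmod t^M$ and $\varepsilon\equiv 0\bmod h$.

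Let $A=\Z[t,g,p]$ be a polynomial ring, $L$ its field of fractions and $\O=A_{(t)}$. The class of $f\in L$ in $L/(A_t+\O)$ is denoted by $[f]$. Since $A_{tg}\cap\O=A_g$, the classes
$$[t^{-\alpha}g^{-\beta}],\qquad\alpha,\beta\geq1,$$
are linearly independent over $\K[p]$. Let $H$ be their $\K[p]$-span. It is a graded $\K[t,g,p]$-module for $\deg t=\deg g=1$ and $\deg p=0$, and it vanishes in degrees $>-2$. Each of its elements is killed by a power of $(t,g)$, so $H$ is also a $\K[p][[t,g]]$-module. Looking at lowest components, we see that an element outside $(t,g)$ acts injectively on $H$. Orders and initial forms refer to this grading.

\section{Rank two derivations with a prescribed gluing class}\label{sec:models}

\begin{definition}
A model is a polynomial ring $B$ over $\Z[t]$ containing $A$, with a locally nilpotent derivation $D$ of kernel $A$ which has a slice $s\in B_t$ and a slice $s'\in B_{(t)}$. Its gluing class is $\sigma=[s-s']$.
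\end{definition}

We have $A\cap tB=tA$, so the kernels of $D$ in $B_t$ and $B_{(t)}$ are $A_t$ and $\O$. Hence $\sigma$ does not depend on the slices. If $f\in B$ and $D(f)=a\in A$, then $f-as\in A_t$ and $f-as'\in\O$. Therefore
\begin{equation}\label{plinth}
a\sigma=0\quad\text{for all }a\in A\cap D(B).
\end{equation}
The next lemma is a variant of the correspondence between bivariables and transition functions in \cite{bp}.

\begin{lemma}\label{iso}
Let $(B,D)$ and $(B^*,D^*)$ be models with the same class, and let $s\in B_t$ and $s^*\in B^*_t$ be slices. Then there is an $A$-isomorphism $B^*\to B$ which carries $D^*$ to $D$ and sends $s^*$ into $s+hA_t$.
\end{lemma}

\begin{proof}
We have $B_t=A_t[s]$. Since $s'\in L[s]\cap B_{(t)}$, it is a fraction whose denominator lies in $A\setminus tA$. So $s'$ is a slice of $B\otimes_A\O$, and this ring equals $\O[s']$. As $t$ is prime in $B$, we get $B=A_t[s]\cap\O[s']$. The same holds for $B^*$.

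Write $s-s'=s^*-s'^*+a+o$ with $a\in A_t$ and $o\in\O$. Since $A_t=A+hA_t$, we may assume that $a\in hA_t$. The $L$-isomorphism $L[s^*]\to L[s]$ given by $s^*\mapsto s-a$ sends $s'^*$ to $s'+o$. It therefore maps $B^*$ onto $B$.
\end{proof}

\begin{lemma}\label{triangular}
Assume that $A=\Z[t,G,P]$. Let $c=de$, where $d,e\in\Z[t,G]$ are prime to $th$ and $e$ divides a power of $d$. Let $\Lambda\in h\Z[t,G][X]$. Then there exists $Q\in\Z[t,G][X]$ such that
$$B=\Z[t,G,x,y],\qquad P=tQ(x)+cy,\qquad D=tQ'(x)\partial_y-c\,\partial_x$$
is a model, with slices satisfying
$$s-s'=\frac{P}{tc}+\frac{\Lambda(P/t)}{e}.$$
Moreover, $P\equiv tx+cy$ and $s\equiv y/t$ modulo $h$.
\end{lemma}

\begin{proof}
Since $d$ is nilpotent modulo $c$, the substitution $X\mapsto X+d\Lambda(X)$ is invertible modulo $c$. We obtain an inverse $Q$ by starting from $X$ and iterating $Q\mapsto X-d\Lambda(Q)$. Thus $Q\equiv X\bmod h$. Put
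$$s=\frac{P/t+d\Lambda(P/t)-x}{c},\qquad s'=-\frac xc .$$
As $P/t\equiv Q(x)\bmod c$, we have $s\in B_t$. Conversely $x\in A_t[s]$, and $Q(x)\equiv P/t$ modulo $cA_t[s]$, so that $y\in A_t[s]$. Hence $B_t=A_t[s]$, and clearly $D(P)=0$ and $D(s)=D(s')=1$. The elements $\bar G$ and $\bar P=\bar cy$ are algebraically independent over $\Z$, so $\ker D=B\cap A_t=A$. The congruences modulo $h$ follow from the formulas.
\end{proof}

From now on we fix a $\K$-linear combination $T$ of monomials
\begin{equation}\label{admissible}
\frac{p^\gamma}{t^\alpha g^\beta},\qquad 1\leq\alpha<M,\quad\beta\geq1,\quad\gamma\geq M\beta,
\end{equation}
and we put
$$S'=\frac{p^M}{t^Mg}+T,\qquad S=\frac p{tg^N}+S',\qquad\sigma'=[S'],\qquad\sigma=[S].$$
We now show that $\sigma$ is the class of a model, whatever $T$ is.

\begin{theorem}\label{realization}
Let $B=\Z[t,g,x,y]$ and $\n=(t,g,x,y)$. There exists $p\in B$ such that $B$, with $D=p_x\partial_y-p_y\partial_x$, is a model having a slice $s\in B_t$ with $s-S\in B_{(t)}$. In addition,

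i) $p\equiv g^Ny \bmod t$ and $p_x\in t(1+\n)$,

ii) $p\equiv tx+g^Ny$ and $s\equiv y/t$ modulo $h$.
\end{theorem}

\begin{proof}
By (\ref{admissible}) we have $t^MS'=\Psi(p^M/g)$ for a polynomial $\Psi(V)\in V+tV\K[t,p,V]$. The substitution $V\mapsto\Psi(V)$ is invertible modulo $t^M$. So there is $\Phi(V)\in1+t\K[t,p,V]$ such that
\begin{equation}\label{lagrange}
\Psi(V)\equiv V\,\Phi(\Psi(V))\mod t^M .
\end{equation}

We first find a $\K[t]$-automorphism $\theta$ of a polynomial ring $\K[t][p,v]$, of Jacobian determinant $1$, and $U_1,U_2\in1+t\K[t,p,v]$ such that
\begin{equation}\label{theta}
\theta(p)\equiv pU_1,\qquad\theta(v)\equiv vU_2,\qquad U_1^M\equiv U_2\,\Phi(v)\mod t^M .
\end{equation}
For $j,k\geq0$ the derivation $E_{jk}=p^jv^k\big((k+1)p\partial_p-(j+1)v\partial_v\big)$ has divergence zero and preserves the ideals $(p)$ and $(v)$. For $i\geq 1$ and $\lambda\in\K$, the map $\exp(\lambda t^iE_{jk})$ is thus an automorphism modulo $t^M$ with Jacobian determinant $1$. Composing with it multiplies $U_1^M/U_2$ by
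$$1+\lambda\big(M(k+1)+j+1\big)t^ip^jv^k\mod t^{i+1}.$$
Starting from the identity, we can therefore solve (\ref{theta}) one power of $t$ at a time. We lift the solution by Theorem \ref{emv}. We then replace $t$ by $t\varepsilon$ in the coefficients of $\theta$. The result is a $\Z[t]$-automorphism which still satisfies (\ref{theta}) and is the identity modulo $h$.

\medskip Next we apply Lemma \ref{triangular} with $G=g$, $d=g^{N-1}$, $e=g$ and $\Lambda=\varepsilon X^M$. It gives
$$p_0=t(x-\varepsilon g^{N-1}x^M)+g^Ny$$
and a slice $s_0$. The element $v_0=t^Ms_0$ satisfies
\begin{equation}\label{vzero}
v_0\equiv \frac{p_0^M}{g}+\frac{t^{M-1}p_0}{g^N}\mod t^MB_{(t)} .
\end{equation}
In particular $v_0\in B_t\cap B_{(t)}=B$. Define $p,v\in\Z[t,p_0,v_0]$ by the equations $p_0=\theta(p)$ and $v_0=\theta(v)$. Then $B_t=\Z[t^{\pm1},g,p,v]$ and
$$D(v)=\jac_{(x,y)}(p,v)=\jac_{(x,y)}(p_0,v_0)=t^M.$$
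So $D$ is locally nilpotent and $s=v/t^M$ is a slice. Property $ii)$ is clear. Property $i)$ follows from $p-p_0\in tpB+t^2B$, and it implies that $\ker D=B\cap A_t=A$.

It remains to compare $s$ with $S$. By (\ref{theta}) and (\ref{vzero}), $v$ is a solution of
$$Y-\frac{p^M}{g}\,\Phi(Y)\equiv\frac{t^{M-1}p}{g^N}\mod t^MB_{(t)} .$$
Since $\Phi\equiv1\bmod t$, the solution is unique modulo $t^M$. By (\ref{lagrange}), $t^MS=\Psi(p^M/g)+t^{M-1}p/g^N$ is a solution too. Hence $s-S\in B_{(t)}$, and this element is the required slice $s'$.
\end{proof}

\begin{remark}\label{parameter}
If the coefficients of $T$ lie in a polynomial ring $\Q[a]$, then $\Psi$, $\Phi$ and $\theta$ can be chosen over $\Q[a]$. We get one polynomial $p$ with coefficients in $\Q[a]$ which serves for every $\K$ and every value of $a$ in $\K$. Also, setting all $z_i=1$ gives the construction for $n=4$.
\end{remark}

A last modification will force $t$ and the $z_i$ to come first in any triangular form. With $D$ as in Theorem \ref{realization}, we put
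$$y'=\frac{y-x^2}{h},\qquad B'=\Z[t,g,x,y']=\K^{[n]},\qquad\Delta=hD .$$

\begin{lemma}\label{delta}
The derivation $\Delta$ is an irreducible locally nilpotent derivation of $B'$ of rank two. If $f\in B'$ and $\Delta^2(f)=0$, then $h$ divides $\Delta(f)$.
\end{lemma}

\begin{proof}
We have $\Delta(x)=-hp_y$ and $\Delta(y')=p_x+2xp_y$, so $\Delta$ preserves $B'$. It is locally nilpotent because $B'_h=B_h$. The values $t^M$ and $-p_y$ of $D$ are coprime, and $\Delta(y')\equiv t+2g^Nx\not\equiv0\bmod h$. So $\Delta$ is irreducible. It kills $\Z[t,g]$ and vanishes at the origin, so its rank is two.

In $B'/hB'$ we have $p=tx+g^Nx^2$. Hence $A/hA$ embeds in $B'/hB'$, and the kernel of $\Delta$ in $B'_t$ is $A_t$. If $\Delta^2(f)=0$, then $hf=\Delta(f)s+a$ with $\Delta(f),a\in A_t$. Assume that $h\nmid\Delta(f)$. Since $s\equiv x^2/t\bmod h$, the field of fractions of $A/hA$ contains $x^2$, and so it contains $x=(p-g^Nx^2)/t$. This is impossible, as $p$ has degree two in $x$.
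\end{proof}

\section{A triangulability criterion}\label{sec:criterion}

In the next three lemmas $n=4$ and $R=\K[t]_{(t)}$. We localize the model of Theorem \ref{realization} and write $A=R[g,p]$ and $B=R[g,x,y]$. This does not change $L/(A_t+\O)$. The proof of the first lemma uses successive affine modifications, in the manner of Sathaye \cite{sathaye}.

\begin{lemma}\label{chain}
Let $F\in A$ be a coordinate of $A_t$ over $\K(t)$, with $\bar F\notin\K$. Then $A=R[G,P]$ for some $G,P$ such that $\bar F=E(\bar G)$ with $E\in\K[X]$, and either $\partial_PF=0$ or
$$\partial_PF\equiv t^if(G)\mod t^{i+1},$$
where $i\geq1$ and $f\in\K[X]$ is not divisible by $E'$.
\end{lemma}

\begin{proof}
Choose $F_1\in A$ with $A_t=\K(t)[F,F_1]$. The conclusion holds in the ring $R[F,F_1]$, with $G=F$. Let $C=R[G,P]\subsetneq A$ be a ring with $C_t=A_t$ in which it holds. We will enlarge $C$.

One of $g,p$ is not in $C$. Multiplying it by a positive power of $t$, we get a coordinate $\phi$ of $C_t$ which lies in $C\setminus tC$ and in $tA$. Its class in $C/tC$ is nonconstant, and the Jacobian derivation of this class is locally nilpotent. By Rentschler's Theorem the class is a polynomial in $\vartheta$, where $\K[G,P]=\K[\eta,\vartheta]$. The image of $\vartheta$ in $A/tA$ is then algebraic over $\K$, so we may assume that $\vartheta\in tA$. Put $C_1=R[\eta,\vartheta/t]\subseteq A$ and write $G=\Gamma(\eta,\vartheta)$. Since $\bar F\notin\K$, the polynomial $\Gamma(\eta,0)$ is nonconstant.

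\mni -- If $\Gamma(\eta,0)$ has degree one, then $\vartheta$ is a constant multiple of $P-\psi(G)$ for some $\psi\in\K[X]$. So $C_1=R[G,\vartheta/t]$, and the new partial derivative is a constant multiple of $t\partial_P$. The conclusion persists.

\mni -- Otherwise we use the coordinates $\eta,\vartheta/t$. The new $E$ is $E(\Gamma(\eta,0))$, with derivative $E'(\Gamma(\eta,0))\Gamma_\eta(\eta,0)$. The new partial derivative of $F$ is
$$t\,\partial_\vartheta F\equiv t\,E'(\Gamma(\eta,0))\,\Gamma_\vartheta(\eta,0)\mod t^2C_1 .$$
As $\Gamma$ is a coordinate, $\Gamma_\vartheta(\eta,0)$ is prime to the nonconstant polynomial $\Gamma_\eta(\eta,0)$. So the conclusion holds with $i=1$.

\medskip The Jacobian determinant of the coordinates of $C$ with respect to $g,p$ is a nonzero element of $R$. Its valuation drops by one at each step, so we reach $A$ after finitely many steps.
\end{proof}

Assume now that $B=R[u,v,w]$ with
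\begin{equation}\label{form}
D(u)\in R,\qquad D(v)=c\in R[u],\qquad D(w)=q\in R[u,v].
\end{equation}
We may take $u,v,w\in\n$. By Theorem \ref{realization} $i)$,
\begin{equation}\label{fixed}
(D(u),c,q)B_\n=(t,g^N)B_\n .
\end{equation}

\begin{lemma}\label{firstzero}
In (\ref{form}) we have $D(u)=0$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $D(u)=t^k$. Since $t^{M-1}\sigma\neq0$, (\ref{plinth}) gives $k\geq M\geq2$. By (\ref{fixed}) and Nakayama's Lemma, $c,q$ are then minimal generators of $(t,g^N)B_\n$. So $c=t^bC'(u)$, where $b\leq1$, $C\in R[X]$ and $\bar C$ is nonconstant. Put
$$F=C(u)-t^{k-b}v\in A.$$
Then $B_t=\K(t)[u,F,w]$ and $D(w)\in\K(t)[u,F]$. Integrating $D(w)$ with respect to $u$ shows that $F$ is a coordinate of $A_t$. Take $G,P,E$ as in Lemma \ref{chain}, and extend $\partial=\partial_P$ to $\O$.

Write $u=a+t^ks$ with $a\in A_t$, and put $\hat u=a+t^kS$. Then $\hat u\equiv u\bmod t^kB_{(t)}$. Hence $\hat u\in\O$, $a\in A_t\cap\O=A$ and
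\begin{equation}\label{Fu}
F\equiv C(\hat u)\mod t^{k-b}\O .
\end{equation}
In particular $\bar u\in\K(\bar G,\bar P)$ and $\bar C(\bar u)=E(\bar G)$. This forces $\bar u\in\K(\bar G)$ and $\bar G\in\K[\bar u]$. So $\bar u$ has degree one in $\bar G$, and $\bar C'(\bar u)$ is a nonzero constant multiple of $E'(\bar G)$.

Put $j=k-M$, so that $k-b\geq j+1$. Applying $\partial$ to (\ref{Fu}) gives
$$\partial a+t^j\,\partial(t^MS)\equiv\frac{\partial F}{C'(\hat u)}\mod t^{j+1}\O .$$
If $\partial F$ had valuation $i<j$, then $f(\bar G)/E'(\bar G)$ would lie in $\bar A$, contrary to Lemma \ref{chain}. So we can divide by $t^j$. As $t^MS\equiv p^M/g\bmod t$, we find that $\bar\partial(p^M/g)\in\bar A+\K(\bar G)$. Therefore
$$\bar\partial^{\,2}(p^M/g)\in\bar A=\K[g,p].$$
Now $\bar\partial$ is a locally nilpotent derivation of $\K[g,p]$ with a slice. If $\bar\partial g\neq0$, then $g\nmid\bar\partial g$, and the left side has a triple pole along $g=0$. If $\bar\partial g=0$, then $\bar\partial\in\K^\star\partial_p$, and the left side has a simple pole because $M\geq2$. Both cases are contradictory.
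\end{proof}

\begin{lemma}\label{necessary}
If (\ref{form}) holds, then there exist $G\in g+tA$ and $d,e\in R[G]$ such that $e$ divides a power of $d$, the polynomial $\bar d\bar e\in\K[g]$ has order $N$ at $0$, and $e\sigma'=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{firstzero}, $G=u$ lies in $A$, and $c,q$ are minimal generators of $(t,g^N)B_\n$. If $t\mid c$, then $c/t\notin\n$, and (\ref{plinth}) gives $t\sigma=0$, which is false. Since $\bar D=-g^N\partial_x$, it follows that $\bar c\in\K[\bar G]$ is a nonzero multiple of $g^N$. So $g\in\K[\bar G]$, and after scaling we have $G\equiv g\bmod t$.

Let $d$ be the product of the distinct prime factors of $c$ in $R[G]$, and let $e=c/d$. Since $D$ has a slice in $B_t$, the element $q$ is a unit of the reduced ring $(\K(t)[G]/(d))[v]$. Hence
$$q=q_0+d\,\partial_vQ_1,\qquad q_0\in R[G],\quad Q_1\in R[G,v],$$
and $\alpha d+\beta q_0=1$ for some $\alpha,\beta\in\K(t)[G]$. Put $w_1=ew-Q_1$ and $P=dw_1-q_0v$. Then $D(w_1)=eq_0$ and $P\in A$. Both $\alpha v+\beta w_1\in B_t$ and $v/d\in B_{(t)}$ are mapped to $e$ by $D$. Therefore
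\begin{equation}\label{linear}
e\sigma=\Big[\alpha v+\beta w_1-\frac vd\Big]=\Big[\frac{\beta P}{d}\Big].
\end{equation}
This class is killed by $d$ and by $q_0$. Setting $v=w=0$ in (\ref{fixed}), we see that $(d,q_0)$ contains the product of $t$ with an element of $R[G]$ outside $(t,G)$. Hence $te\sigma=0$.

The derivation $D$ equals both $\jac_{(g,x,y)}(g,p,\cdot)$ and $-\jac_{(G,v,w)}(G,P,\cdot)$. So $\jac_{(g,p)}(G,P)$ is a unit of $R$. The derivation $\partial=\jac_{(g,p)}(G,\cdot)$ acts on $L/(A_t+\O)$, and (\ref{linear}) now gives $\partial^2(e\sigma)=0$. Since $\partial\equiv\partial_p\bmod t$ and $te\sigma=0$, we get $\partial_p^2(e\sigma)=0$. Thus $e\sigma\in H$ has degree at most one in $p$. So has $e[p/(tg^N)]=[\bar e(g)p/(tg^N)]$, and hence so has $e\sigma'$. But $\sigma'\in p^2H$. It follows that $e\sigma'=0$.

As $\sigma'\neq0$, we have $e\in\n$. Then $d\in\n$ and $c\in\n^2$. In an expression $c=\lambda t+\lambda'g^N$ in $B_\n$ we thus have $\lambda\in\n$. Since $c$ is a minimal generator, $\lambda'$ is a unit. So $\bar c$ has order $N$.
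\end{proof}

We return to an arbitrary $n\geq4$ and to the notation of section \ref{sec:models}.

\begin{theorem}\label{criterion}
The following are equivalent:

i) the derivation $\Delta$ of $\K^{[n]}$ is triangulable,

ii) there exist $G\in\K[t,g,p]$ and $d,e\in\K[t,X]$ such that $e$ divides a power of $d$ and
$$G\equiv g\bmod t,\qquad de\equiv X^N\bmod t,\qquad e(t,G)\,\sigma'=0 .$$
\end{theorem}

\begin{proof}
$i)\Rightarrow ii)$ Let $\Delta$ be triangular in $u_1,\ldots,u_n$, and let $j$ be least with $\Delta(u_{j+1})\neq0$. The ring $C=\K[u_1,\ldots,u_j]$ is factorially closed and contains $\Delta(u_{j+1})$. By Lemma \ref{delta} it contains $h$. So it contains $t\zeta$, and therefore $\Z[t]$. Since $\Delta$ has rank two, $j$ is $n-3$ or $n-2$. In the first case $C$ is algebraic over $\Z[t]$, so $C=\Z[t]$. In the second case $C=\Z[t]^{[1]}$ by Theorem \ref{ahe}. Either way, $\Delta$ is triangular in three coordinates over $\Z[t]$.

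We set all $z_i=1$ and extend scalars to $R$. Then $h$ becomes a unit, so (\ref{form}) holds. Take $G,d,e$ from Lemma \ref{necessary}. In $\K[[t,X]]$, write $d$ and $e$ as units times products of irreducible Weierstrass polynomials. Discard the units, and truncate $G$ and each of these factors modulo $t^M$. Since $t^M\sigma'=0$, we obtain $ii)$.

\medskip $ii)\Rightarrow i)$ Integrating with respect to $p$, one power of $t$ at a time, we find $P\equiv p\bmod t$ with $\jac_{(g,p)}(G,P)\equiv1\bmod t^M$. By Theorem \ref{emv} we can change $G,P$ modulo $t^M$ so that $\K[t,g,p]=\K[t,G,P]$. We then replace $t$ by $t\varepsilon$ in the coefficients of $G,P,d,e$, and we view $d$, $e$ and $c=de$ in $\Z[t,G]$. Nothing has changed modulo $t^M$, so $e\sigma'=0$ still holds. Moreover $A=\Z[t,G,P]$ and
$$G\equiv g,\qquad P\equiv p,\qquad c\equiv g^N\mod th .$$

Since $H$ is free over $\K[p]$, the element $e$ also kills $[S'/p^M]\in H$. So $eS'/p^M\in a+\O$ for some $a\in A_t$, and $t^Ma\in A_t\cap\O=A$. The ring $\Z[t,G,P/t]$ contains $A$ and $p/t$. Hence there is $\Lambda\in h\Z[t,G][X]$ with
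$$\Lambda(P/t)=\varepsilon\,(p/t)^M\,t^Ma .$$
Then $[\Lambda(P/t)/e]=\sigma'$ and $[P/(tc)]=[p/(tg^N)]$. So the model $\Z[t,G,x^*,y^*]$ given by Lemma \ref{triangular} has class $\sigma$. We identify it with $B$ by Lemma \ref{iso}.

Comparing the slices modulo $h$ gives $y^*\equiv y$. Comparing $P$ with $p$ then gives $x^*\equiv x$. Therefore $B'=\Z[t,G,x^*,y'']$, where $y''=(y^*-x^{*2})/h$, and
$$\Delta(G)=0,\qquad\Delta(x^*)=-hc,\qquad\Delta(y'')=tQ'(x^*)+2cx^* .$$
This form is triangular.
\end{proof}

\section{Encoding Diophantine equations}\label{sec:encoding}

In Theorem \ref{criterion}, the roots of $e(t,G)$ as a polynomial in $g$ may depend on $p$. We will choose $T$ so that certain coefficients of these roots must solve a given equation over $\K[p]$.

Let $r\geq3$, and let $F_i=\sum_{j=0}^lf_{ij}X^j\in\K[p][X]$ for $i=1,\ldots,r$. Put
$$\nu=l+r+2,\quad k=r\nu+1,\quad\mu=k+\nu(r-1),\quad N=k+r+1,\quad M=2\mu+N .$$
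Let $\delta_i=g-it$, $\delta=\delta_1\cdots\delta_r$ and $e_0=g\delta^\nu$. Thus $e_0$ is a form of degree $k$. For $1\leq i\leq r$, let $\kappa_i\in\Q^\star$ be the value of $e_0/\delta_i^\nu$ at $(t,g)=(1,i)$.

Expanding $1/\delta_i$ in powers of $t/g$, we see that $[t^{-j}\delta_i^{-b}]$ is a homogeneous element of $H$ of degree $-j-b$. An element $f$ acts on $[t^{-j}\delta_i^{-1}]$ as $f(t,it,p)$ does, and
$$[t^{-j}\delta_i^{-1}]=\sum_{b=0}^{j-1}i^b\,[t^{b-j}g^{-b-1}].$$
By Vandermonde's determinant,
\begin{equation}\label{vandermonde}
[t^{-j}\delta_1^{-1}],\ldots,[t^{-j}\delta_r^{-1}]\ \text{ are independent over }\K[p]\text{ if }j\geq r.
\end{equation}

Multiplication, with values in $\Q\,[1/(tg)]$, is a perfect pairing between the forms of degree $k$ in $\Q[t,g]$ and the $\Q$-span of the classes $[t^{-\alpha}g^{-\beta}]$ with $\alpha+\beta=k+2$. Let $\omega_1,\ldots,\omega_k$ be a basis of the subspace orthogonal to $e_0$. With $\pi=(p-1)\cdots(p-k)$, we define
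\begin{gather*}
\tau_1=\sum_{i=1}^r\Big[\frac1{t^{\mu}\delta_i}\Big],\qquad
\tau_2=\sum_{i=1}^r\sum_{j=0}^l\frac{(-1)^jf_{ij}}{\binom\nu j\kappa_i}\Big[\frac1{t^{k-\nu+rj+1}\,\delta_i^{\nu-j+1}}\Big],\\
\tau=\pi\,(\tau_1+\tau_2)+\sum_{b=1}^k\frac{\pi}{p-b}\,\omega_b .
\end{gather*}
The terms of $\tau_2$ have degree $-k-(r-1)j-2$. So the lowest component of $\tau$ is $\pi\tau_1$, of degree $-\mu-1$.

\begin{lemma}\label{roots}
Let $E=U\,(g-c_0)\prod_{i=1}^r(\delta_i-c_i)^\nu$ in $\K[p][[t,g]]$, where $U\equiv1\bmod(t,g)$ and $c_0,\ldots,c_r\in t^2\K[p][[t]]$. Then $E\tau=0$ if and only if there are $\xi_1,\ldots,\xi_r\in\K[p]$ with
$$c_i\equiv\xi_it^r\bmod t^{r+1}\quad(1\leq i\leq r),\qquad\sum_{i=1}^rF_i(\xi_i)=0 .$$
\end{lemma}

\begin{proof}
Since $E-e_0$ has order $>k$, the series $E$ kills every $\omega_b$. So $E\tau=0$ if and only if $E\tau_1+E\tau_2=0$. Write $E=E_i\,(\delta_i-c_i)^\nu$. The initial form of $E_i$ is $e_0/\delta_i^\nu$, of degree $k-\nu$. Let $\eta=\min(r,\ord c_1,\ldots,\ord c_r)\geq2$, and let $\xi_i$ be the coefficient of $t^\eta$ in $c_i$. Up to components of higher degree,
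$$E\tau_1=\sum_{i=1}^r\kappa_i(-\xi_i)^\nu\Big[\frac1{t^{\nu(r-\eta)}\delta_i}\Big].$$
The product of $E$ with the class of index $(i,j)$ in $\tau_2$ is
$$\sum_{b=j}^\nu\binom\nu b E_i\,(-c_i)^b\Big[\frac1{t^{k-\nu+rj+1}\,\delta_i^{b-j+1}}\Big].$$
Here the components of the term of index $b$ have degree at least
$$(b-j)(\eta-1)-j(r-\eta)-2.$$

If $\eta<r$, then by (\ref{vandermonde}) $E\tau_1$ has a nonzero component of degree $-\nu(r-\eta)-1$. This is less than $-l(r-\eta)-2$, so $E\tau\neq0$. If $\eta=r$, then $E\tau_1=0$, and only the terms with $b=j$ contribute to $E\tau_2$. They give $E\tau_2=\sum_iF_i(\xi_i)\,[1/(tg)]$.
\end{proof}

Let $\tilde\tau$ be the representative of $\tau$ which is a $\K[p]$-combination of monomials $t^{-\alpha}g^{-\beta}$ with $1\leq\alpha,\beta\leq\mu$. Then
$$T=p^{M(\mu+1)}\,\tilde\tau/g$$
satisfies (\ref{admissible}). For $\xi\in\K[p]^r$ we put $\ell(\xi)=\sum_{i=1}^r(-1)^i\binom ri\xi_i$.

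\begin{lemma}\label{encoding}
Let $\Delta$ be the derivation attached to this $T$.

i) If $\sum_iF_i(\xi_i)=0$ has a solution $\xi\in\K[p]^r$ with $\ell(\xi)=0$, then $\Delta$ is triangulable.

ii) If $\Delta$ is triangulable, then this equation has a solution with $\ell(\xi)\in\K$.
\end{lemma}

\begin{proof}
$i)$ Put $\xi_0=0$. The $r$-th finite difference of $\xi_0,\ldots,\xi_r$ vanishes, so these values are interpolated at $0,\ldots,r$ by a polynomial of degree $<r$. Hence there is a form $\varphi\in\K[p][t,g]$ of degree $r$, divisible by $tg$, with $\varphi(1,i)=\xi_i$. Let $G_1=g-\varphi$. By the implicit function theorem, $E=e_0(t,G_1)$ is as in Lemma \ref{roots}, with $c_i=\varphi(t,it+c_i)\equiv\xi_it^r\bmod t^{r+1}$. So $E\tau=0$.

The class $E\,[\tilde\tau/g]$ is thus killed by $g$ and by $t^\mu$. It follows that
$$E\,[T]=\Big[\frac{p^Mf}{t^\mu g}\Big]\quad\text{for some }f\in\K[t,p].$$
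Let $b=M-\mu-k+1$, so that $b>\mu$, and put $G=G_1-t^bf/\delta(1,0)^\nu$. Then
$$e_0(t,G)\equiv E\bmod t^\mu,\qquad e_0(t,G)|_{g=0}\equiv-t^{M-\mu}f\bmod t^M .$$
Hence $e_0(t,G)$ kills $\sigma'=[p^M/(t^Mg)]+[T]$. Theorem \ref{criterion} applies with $e=e_0(t,X)$ and $d=X\delta(t,X)$.

\medskip $ii)$ Take $G,d,e$ as in Theorem \ref{criterion} and put $E=e(t,G)$. We have $\ord d+\ord e\leq N$. Multiplying $E\sigma'=0$ by $g$ and by $t^\mu$ gives
\begin{equation}\label{two}
E\tau=0,\qquad E|_{g=0}\equiv0\bmod t^{M-\mu}.
\end{equation}

Let $e_*$ be the initial form of $e$, of degree $k_*\leq N$, and let $g+\lambda t$, with $\lambda\in\K[p]$, be that of $G$. The lowest component of $E\tau=0$ gives $e_*(t,g+\lambda t)\,\tau_1=0$. Since $\mu-N\geq r$, (\ref{vandermonde}) shows that $e_*(1,i+\lambda)=0$ for $1\leq i\leq r$. In particular $\lambda\in\K$. Replacing $G$ by $G-\lambda t$ and translating $d,e$ accordingly, we may assume that $\lambda=0$. Then $\delta$ divides $e_*(t,g)$. So does $g$, by (\ref{two}) and $M-\mu>N$.

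Since $e$ divides a power of $d$, the initial form of $d(t,g)$ is also divisible by $g\delta$. Hence $\ord d\geq r+1$ and $k_*\leq k$. Setting $p=b$ in $E\tau=0$ and taking the lowest component gives $e_*\omega_b=0$, for each $b=1,\ldots,k$. So $t^{k-k_*}e_*\in\K e_0$. Thus $k_*=k$, and after scaling $e$ we have $e_*=e_0$. It follows that $d$ has order exactly $r+1$, with distinct tangents $X=it$ for $0\leq i\leq r$. By Hensel's Lemma we have, up to units of $\K[[t,X]]$,
$$d=\prod_{i=0}^r(X-\rho_i),\qquad e=(X-\rho_0)\prod_{i=1}^r(X-\rho_i)^\nu,\qquad\rho_i\in it+t^2\K[[t]].$$

Write $G=g-\varphi$, where $\varphi$ is divisible by $t$ and has order at least two. In $\K[p][[t,g]]$, the series $G-\rho_i$ is a unit times $g-it-c_i$, where $c_i\in t^2\K[p][[t]]$ is defined by
\begin{equation}\label{ci}
it+c_i-\varphi(t,it+c_i)=\rho_i .
\end{equation}
So Lemma \ref{roots} applies to $E$. It gives $c_i\equiv\xi_it^r\bmod t^{r+1}$ for $1\leq i\leq r$, and $\sum_iF_i(\xi_i)=0$. The series $E|_{g=0}$ is a unit times $t^{k-1}c_0$. Hence (\ref{two}) gives $c_0\equiv0\bmod t^{r+1}$, and we put $\xi_0=0$.

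Let $\varphi_r$ be the component of degree $r$ of $\varphi$. Comparing coefficients of $t^r$ in (\ref{ci}), we get $\xi_i-\varphi_r(1,i)\in\K$ for $0\leq i\leq r$. As $t$ divides $\varphi_r$, the polynomial $\varphi_r(1,X)$ has degree $<r$. Taking the $r$-th finite difference gives $\ell(\xi)\in\K$.
\end{proof}

It remains to see that one equation with separated variables and one linear condition can express any recursively enumerable set.

\begin{lemma}\label{diophantine}
Let $W\subseteq\ZZ$ be recursively enumerable. There exist $r\geq3$ and $F_1,\ldots,F_r\in\Q[a,p][X]$ such that, for every $\K$ and every value $a=\alpha\in\K$, the following are equivalent:

i) $\alpha\in W$,

ii) $\sum_iF_i(\xi_i)=0$ has a solution $\xi\in\K[p]^r$ with $\ell(\xi)=0$,

iii) it has a solution with $\ell(\xi)\in\K$.
\end{lemma}

\begin{proof}
Rescaling the unknowns, we may replace $\ell(\xi)$ by $\sum_i\xi_i$.

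We start from the equation given by Theorem \ref{dprm}. We introduce new unknowns for intermediate results, and express products through $2uv=(u+v)^2-u^2-v^2$. We also add the equation $m_1-a=0$. This gives a system
$$E_b(m)=\sum_{j}\phi_{bj}(m_j)=0,\qquad b=0,\ldots,q-1,\qquad\phi_{bj}\in\ZZ[a][X],$$
which has an integer solution at $a=\alpha$ if and only if $\alpha\in W$.

\medskip Following \cite{denef}, we consider the equation $x^2=1+(p^{2q}-1)y^2$ in $\K[p]$. Let $\varpi=p^q+\cdots$ be a square root of $p^{2q}-1$ in $\K((1/p))$. The elements $u=x+y\varpi$ given by the solutions form a group. From $u-u^{-1}=2y\varpi$ we see that $|\deg u|\geq q$ unless $u=\pm1$. So the group consists of the elements $\pm(p^q+\varpi)^m$ with $m\in\ZZ$. Hence $y$ is congruent to an integer modulo $p^q-1$, and every integer occurs.

Take as unknowns $\xi_i$ the polynomials $x_j,x'_j,y_j,y'_j,w,w'$, subject to
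\begin{equation}\label{twoterm}
\begin{aligned}
x_j^2&=1+(p^{2q}-1)y_j^2, & x'_j&=-x_j,\\
y'_j&=-y_j+p\sum_bp^b\phi_{bj}(y_j),\qquad & w'&=-w+p(p^q-1)w .
\end{aligned}
\end{equation}
The sum of all the unknowns is then
$$p\Big(\sum_bp^bE_b(y)+(p^q-1)w\Big).$$
It lies in $\K$ only if it is zero. It vanishes for some $w$ exactly when the integers congruent to the $y_j$ solve all the equations $E_b=0$. So it suffices to replace (\ref{twoterm}) by a single equation $\sum_iF_i(\xi_i)=0$.

\medskip Each equation in (\ref{twoterm}) has the form $U=V$, where each side involves one unknown. For each of them we add the equations $U+1=V+1$ and $U+p=V+p$. Let $U_b=V_b$, for $1\leq b\leq J$, be the resulting list, and let $\lambda=10J^3$. We claim that (\ref{twoterm}) is equivalent to
\begin{equation}\label{single}
\sum_{b=1}^Jp^b\,(U_b^\lambda-V_b^\lambda)=0,
\end{equation}
which has separated variables.

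One implication is clear. Assume (\ref{single}), and split its nonzero terms into minimal vanishing subsums $\sum_i\pm p^{b_i}w_i^\lambda$. In such a subsum, divide the $w_i$ by their greatest common divisor, and let $\gamma$ be the largest resulting degree. The greatest common divisor of the terms now divides $p^J$. So Theorem \ref{bm} gives
$$\lambda\gamma-J\leq2J^2(2J\gamma+2),$$
which forces $\gamma=0$. By minimality all the $b_i$ are then equal. Hence $U_b^\lambda=V_b^\lambda$ for every $b$.

If $U\neq V$ for an equation of (\ref{twoterm}), it follows that $U-V$ is a nonzero constant multiple of each of $V$, $V+1$ and $V+p$. This is impossible, and the claim is proved.
\end{proof}

Putting these lemmas together gives our main result.

\begin{theorem}\label{main}
Let $n\geq4$ and let $W\subseteq\ZZ$ be recursively enumerable. There exists a $\Q[a]$-derivation $\Delta$ of $\Q[a]^{[n]}$ such that, for every field $\K$ of characteristic zero and every $\alpha\in\K$, its specialization $\Delta_\alpha$ at $a=\alpha$ has the following properties:

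i) $\Delta_\alpha$ is an irreducible locally nilpotent derivation of $\K^{[n]}$ of rank two,

ii) $\Delta_\alpha$ is triangulable if and only if $\alpha\in W$.
\end{theorem}

\begin{proof}
Take the $F_i$ of Lemma \ref{diophantine}. The corresponding $T$ has coefficients in $\Q[a]$. By Remark \ref{parameter}, so has the derivation $\Delta$. Assertion $i)$ is Lemma \ref{delta}. Assertion $ii)$ follows from Lemmas \ref{encoding} and \ref{diophantine}.
\end{proof}

\begin{corollary}\label{undecidable}
Let $n\geq4$. There is an integer $d_0$ such that the following hold, over every field $\K$ of characteristic zero, for the irreducible locally nilpotent derivations of $\K^{[n]}$ of rank two and degree at most $d_0$ with rational coefficients:

i) no algorithm decides which of them are triangulable,

ii) no computable function of the derivation bounds the least degree of a triangulating coordinate system, when one exists.
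\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to a set $W$ which is not recursive. The degrees of the $\Delta_\alpha$ are bounded, and $i)$ follows.

Suppose that a bound $\beta$ as in $ii)$ could be computed for $\Delta_\alpha$, $\alpha\in\ZZ$. The inverse of an automorphism of degree at most $\beta$ has degree at most $\beta^{n-1}$. So the existence of a triangulating coordinate system of degree at most $\beta$ is expressed by finitely many polynomial equations over $\Q$. Their solvability in an algebraic closure of $\K$ is decidable. By Theorem \ref{main}, applied to $\K$ and to its algebraic closure, it is equivalent to $\alpha\in W$. This is a contradiction.
\end{proof}

\begin{remark}
The bound $n\geq 4$ is optimal by \cite{rentschler,bee}. The rank is optimal too, since locally nilpotent derivations of rank one are triangulable. Finally, in any family defined over $\Q[a]$, the integers $\alpha$ for which $\Delta_\alpha$ is triangulable over $\Q$ form a recursively enumerable set. So Theorem \ref{main} determines exactly which sets of integers arise in this way.
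\end{remark}

\section{Examples}\label{sec:examples}

The first example shows Theorem \ref{criterion} at work on small data. The other two are consequences of section \ref{sec:encoding} which do not involve computability.

\begin{example}
Let $M=N=2$. For $T=p^4/(tg^2)$ we have
$$(g-tp^2)\Big[\frac{p^2}{t^2g}+\frac{p^4}{tg^2}\Big]=0 .$$
So $\Delta$ is triangulable, with $d=e=X$ and $G=g-tp^2$. Now let $T=p^6/(tg^3)$. Since $N=2$, an element $e(t,G)$ as in Theorem \ref{criterion} would be, up to a scalar, of the form $g+t\varphi$. But the term $[p^6/(tg^2)]$ survives in $(g+t\varphi)\sigma'$, so $\Delta$ is not triangulable. With the same $T$ and $N=4$ it is triangulable, as we may take $d=X$, $e=X^3$ and $G=g$.
\end{example}

\begin{example}
Let $r=3$, $F_1=X^2+1$ and $F_2=F_3=0$. By Lemma \ref{encoding} we get a locally nilpotent derivation of $\Q^{[4]}$ which is triangulable over $\K$ if and only if $-1$ is a square in $\K$. It is triangulable over $\mathbb{C}$ but not over $\mathbb{R}$.
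\end{example}

\begin{example}
Take $W=\ZZ$ in Theorem \ref{main}. We get an algebraic family of $G_a$-actions on $\mathbb{C}^4$, parametrized by $\alpha\in\mathbb{C}$, whose triangulable members are exactly those with $\alpha\in\ZZ$. So triangulability is not a constructible condition.
\end{example}

\begin{thebibliography}{99}

\bibitem{ahe}
S. S. Abhyankar, W. Heinzer, and P. Eakin, \emph{On the uniqueness of the coefficient ring in a polynomial ring}, J. Algebra \textbf{23} (1972), 310--342.

\bibitem{bee}
M. A. Barkatou, H. El Houari, and M. El Kahoui, \emph{Triangulable locally nilpotent derivations in dimension three}, arXiv:0705.2492.

\bibitem{bass}
H. Bass, \emph{A non-triangular action of $G_a$ on $\mathbb{A}^3$}, J. Pure Appl. Algebra \textbf{33} (1984), 1--5.

\bibitem{bp}
J. Blanc and P.-M. Poloni, \emph{Bivariables and V\'en\'ereau polynomials}, arXiv:2004.10739.

\bibitem{bm}
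W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem{daigle96}
D. Daigle, \emph{A necessary and sufficient condition for triangulability of derivations of $k[X,Y,Z]$}, J. Pure Appl. Algebra \textbf{113} (1996), 297--305.

\bibitem{df98}
D. Daigle and G. Freudenburg, \emph{Locally nilpotent derivations over a UFD and an application to rank two locally nilpotent derivations of $k[X_1,\ldots,X_n]$}, J. Algebra \textbf{204} (1998), 353--371.

\bibitem{dg}
N. Dasgupta and S. Gaifullin, \emph{On locally nilpotent derivations of polynomial algebra in three variables}, arXiv:2306.00510.

\bibitem{denef}
J. Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. \textbf{242} (1978), 391--399.

\bibitem{emv}
A. van den Essen, S. Maubach, and S. V\'en\'ereau, \emph{The special automorphism group of $R[t]/(t^m)[x_1,\ldots,x_n]$ and coordinates of $R[t][x_1,\ldots,x_n]$}, J. Pure Appl. Algebra \textbf{210} (2007), 141--146.

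\bibitem{freudenburg95}
G. Freudenburg, \emph{Triangulability criteria for additive group actions on affine space}, J. Pure Appl. Algebra \textbf{105} (1995), 267--275.

\bibitem{book}
G. Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, Encyclopaedia of Mathematical Sciences, vol. 136, Springer, 2006.

\bibitem{kz}
S. Kaliman and M. Zaidenberg, \emph{V\'en\'ereau polynomials and related fiber bundles}, arXiv:math/0308191.

\bibitem{kl}
M. K. Keshari and S. A. Lokhande, \emph{A note on rigidity and triangulability of a derivation}, arXiv:1212.6501.

\bibitem{matiyasevich}
Yu. V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{popov87}
V. L. Popov, \emph{On actions of $G_a$ on $\mathbb{A}^n$}, Algebraic groups Utrecht 1986, Lecture Notes in Math., vol. 1271, Springer, 1987, pp. 237--242.

\bibitem{popov17}
V. L. Popov, \emph{Bass' triangulability problem}, Adv. Stud. Pure Math. \textbf{75} (2017), 425--441.

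\bibitem{rentschler}
R. Rentschler, \emph{Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{267} (1968), 384--387.

\bibitem{sathaye}
A. Sathaye, \emph{Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. \textbf{74} (1983), 159--168.

\end{thebibliography}

\end{document}
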